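\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sums of squares on the symmetric group]{The degree of sum of squares certificates on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sum of squares certificates for functions on $S_n$ are studied. The Lasserre hierarchy is shown to need level $n-o(n)$ to be exact for the quadratic assignment problem, although on the Boolean cube level about $n/2$ is enough. For integer data of subexponential size, level $n-(2-o(1))\sqrt n$ is shown to suffice, and this is the sharp threshold for positive functions of bounded ratio and arbitrary degree. The lower bound is extended to perfect matchings and Hamiltonian cycles.
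\end{abstract}

\maketitle

\section{Introduction}

One can prove that a polynomial $f$ is at least $\gamma$ on a finite set by writing $f-\gamma$ as a sum of squares of polynomials of degree at most $k$. The best such $\gamma$ is the value of a semidefinite program, and as the level $k$ grows these programs form the hierarchy of Lasserre \cite{Las} and Parrilo \cite{Pa}. The hierarchy is exact from some level on, and a basic problem is to find that level. For the cube $\{-1,1\}^n$ the problem is solved. Laurent \cite{Lau} showed that max-cut can require level about $n/2$ and conjectured that level $\lceil n/2\rceil$ always suffices. Fawzi, Saunderson and Parrilo \cite{FSP} proved her conjecture, and \cite{STKI} extends it to polynomials of higher degree.

Here we take up the same problem for permutations. For $\sigma\in S_n$ let $x_{ij}(\sigma)$ be $1$ if $\sigma(i)=j$ and $0$ otherwise. Minimizing a quadratic function
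\[ f=\sum_{i,j,i',j'} c_{iji'j'}\,x_{ij}x_{i'j'} \]
over $S_n$ is the quadratic assignment problem, in the general form of Lawler \cite{Law}. Let $s(n)$ be the least $k$ such that every nonnegative quadratic function on $S_n$ is a sum of squares of functions of degree at most $k$. Trivially $s(n)\leq n-1$. We prove that
\[ \lim_{n\rightarrow\infty} \frac{s(n)}{n}=1. \]

There are several reasons to want this limit.

\vspace{.1in}

(1): Semidefinite relaxations of the quadratic assignment problem have been studied at length. See \cite{ZKRW} for a standard one and \cite{CS} for conditions under which such relaxations are exact. The lower bounds for graph isomorphism in \cite{OWWZ} and \cite{SSC} show that a linear number of levels can be necessary. Placing Laurent's example on $\lfloor n/2\rfloor$ disjoint transpositions gives $s(n)\geq (1/4-o(1))n$. We know of no earlier determination of the constant.

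(2): The paper \cite{FSP} asks, for a finite abelian group, how small the Fourier support of a certificate can be made. Its method is to move the support of each square by multiplying by a linear character, and $S_n$ has only two of these. Still, products of two functions of degree $\lceil n/2\rceil$ span all functions on $S_n$, so one might expect the degree to be halved as on the cube. Our result shows that no constant factor can be saved.

(3): The functions of degree at most $k$ on $S_n$ are spanned by the matrix entries of the $k$th tensor power of the defining representation. The proportion of all functions which they account for is therefore a Plancherel probability. This probability drives both our upper and our lower bounds, and it is the source of the term $2\sqrt n$.

\vspace{.1in}

Our hard instances have the form $F(L)$. Here $L:S_n\rightarrow\Z^m$ is linear in the $x_{ij}$, and $F$ is the equation of a sphere which encloses no point of a suitable lattice. The proof has two halves. First, $F$ cannot be built from squares of functions on $\Z^m$ having only a few frequencies. Second, a function of degree at most $(1-\epsilon)n$ can be split into pieces, each of which has essentially only a few frequencies as a function of $L$.

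Section \ref{symprelim} relates the degree of a function on $S_n$ to Plancherel measure. Section \ref{latprelim} constructs $F$ and carries out the first half of the argument. The main theorem is stated and proved in Section \ref{quad}. Section \ref{general} locates the threshold for functions of arbitrary degree to within $o(\sqrt n)$. The short Section \ref{tours} treats perfect matchings and the quadratic traveling salesman problem.

\section{Preliminaries on the symmetric group} \label{symprelim}

Let $V_k$ be the space of real functions on $S_n$ given by polynomials of degree at most $k$ in the $x_{ij}$. Let $\Sigma_k$ be the cone of finite sums of squares of elements of $V_k$. The level $k$ bound for the minimum of $f$ is $\sup\{\gamma: f-\gamma\in\Sigma_k\}$. Since we work with functions, every polynomial identity valid on permutation matrices may be used free of charge. Our lower bounds thus do not depend on the equations chosen to describe $S_n$.

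The irreducible representations of $S_n$ are indexed by the partitions $\lambda$ of $n$. If $d_\lambda$ is the dimension of $\lambda$, Plancherel measure gives $\lambda$ the mass $d_\lambda^2/n!$. Put
\[ \pi_n(k)=\sum_{\lambda_1\geq n-k}\frac{d_\lambda^2}{n!}. \]
The next lemma is known; compare \cite{EFP}, and see \cite{BS} for the use of the case $k=2$ in the quadratic assignment problem. Inner products on finite sets are always taken with respect to counting measure.

\begin{lemma} \label{diag}
The space $V_k$ is spanned by the matrix entries of the representations $\lambda$ with $\lambda_1\geq n-k$. Every diagonal entry of the orthogonal projection onto $V_k$ equals $\pi_n(k)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the $n$-dimensional defining representation. The monomials of degree $k$ are the matrix entries of $\eta^{\otimes k}$, and they span $V_k$ because $\sum_j x_{1j}=1$. The constituents of $\lambda\otimes\eta$ are the partitions obtained from $\lambda$ by deleting a box and then adding one \cite[Proposition 4.2]{Fu}. Starting from the partition $(n)$, one reaches in $k$ such moves exactly those $\lambda$ with $\lambda_1\geq n-k$. This gives the first claim, and hence $\dim V_k=n!\,\pi_n(k)$. The projection commutes with translations, so its diagonal is constant, and its trace is $\dim V_k$.
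\end{proof}

In particular $V_{n-1}$ contains every function. Writing $f=(\sqrt f)^2$ gives $s(n)\leq n-1$.

By the Robinson--Schensted correspondence, the Plancherel distribution of $\lambda_1$ is that of the length of the longest increasing subsequence of a uniform permutation. We will use the following consequence of the large deviation estimates for this length.

\begin{lemma} \label{tails} {\rm (\cite{DZ})}
For each $0<\epsilon<2$ there is a $c>0$ such that, under Plancherel measure and for all large $n$,
\[ \pp\big(\lambda_1\leq(2-\epsilon)\sqrt n\big)\leq e^{-cn},\qquad \pp\big(\lambda_1\geq(2+\epsilon)\sqrt n\big)\leq e^{-c\sqrt n}. \]
\end{lemma}

\section{Preliminaries on lattices and exponential sums} \label{latprelim}

No permutations appear in this section, whose goal is Proposition \ref{few}. We write $e(t)=\exp(2\pi it)$, and $|\cdot|$ denotes Euclidean length. The torus $\T^m=\R^m/\Z^m$ carries the distance induced by the maximum norm, and its closed balls are called cubes. The Fourier transform of $p\in\ell^2(\Z^m)$ is
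\[ \hat p(\theta)=\sum_{\ell\in\Z^m} p(\ell)e(\theta\cdot\ell),\qquad\theta\in\T^m. \]

We start from the classical fact that the covering radius of a lattice $\Lambda$, times the minimum distance of its dual $\Lambda^*$, can be of the order of the dimension (see the discussion in \cite{Ba}).

\begin{lemma} \label{lattice}
Let $A,\kappa>0$. There exist $m$, an invertible rational $m\times m$ matrix $B$ and a rational vector $v$ with the following properties, where $\Lambda=B\Z^m$.
\begin{enumerate}
\item Every nonzero vector of $\Lambda^*$ has length greater than $A$.
\item $\dist(v,\Lambda)^2>\kappa m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_m$ be the radius of the ball of volume $1$ in $\R^m$, so that $t_m^2\geq m/(2\pi e)$. For $m\geq2$, the Minkowski--Hlawka theorem \cite{Ca} gives a lattice $\Lambda_0$ of covolume $1$ with no nonzero vector shorter than $t_m$. Since $\Lambda_0^*$ also has covolume $1$, its covering radius is at least $t_m$.

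Take $\Lambda=\frac{t_m}{A+1}\Lambda_0^*$. Then (1) holds, and some point $v$ is at distance at least $m/(2\pi e(A+1))$ from $\Lambda$. This gives (2) when $m$ is large. Both conditions are open in $(B,v)$, so $B$ and $v$ may be taken rational.
\end{proof}

A sphere enclosing no lattice point gives a quadratic which is nonnegative on the lattice. This is the familiar source of hypermetric inequalities \cite{DL}. The next lemma shows that such a quadratic can be out of reach of short exponential sums. Call a polynomial $F$ in $m$ variables \emph{admissible} if it has degree $2$ and integer coefficients, and $F\geq1$ on $\Z^m$.

\begin{lemma} \label{expsum}
For each $R\geq1$ there exist $m$, an admissible $F$, and a function $\nu_0:\Z^m\rightarrow\R$ decaying faster than any power of $|\ell|$, such that
\begin{enumerate}
\item $\sum_\ell\nu_0(\ell)F(\ell)<0$;
\item $\sum_\ell\nu_0(\ell)|p(\ell)|^2\geq0$ whenever $p(\ell)=\sum_{j=1}^R a_je(\theta_j\cdot\ell)$ with $a_j\in\mathbb{C}$ and $\theta_j\in\R^m$.
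\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth real radial function on $\R^R$, supported in the ball of radius $1/2$, with $\int\varphi^2=1$. Then $\varphi*\varphi$ is smooth, radial and positive definite. It equals $1$ at the origin and vanishes for $|\xi|\geq1$. A smooth even function of one variable is a smooth function of the square of that variable \cite{Wh}. So $(\varphi*\varphi)(\xi)=\psi(|\xi|^2)$ with $\psi$ smooth.

Apply Lemma \ref{lattice} with $A=R+1$ and $\kappa=1+|\psi'(0)|$. Define $\Psi(\xi)=\psi(|\xi|^2)$ on $\R^m$. Any $R$ points of $\R^m$ lie in an affine subspace of dimension less than $R$. Hence the matrix $(\Psi(\xi_i-\xi_j))$ is positive semidefinite for any $R$ or fewer points $\xi_i\in\R^m$.

Put $x_\ell=B\ell-v$ and
\[ \nu_0(\ell)=|\det B|\int_{\R^m}\Psi(\xi)e(-\xi\cdot x_\ell)\,d\xi. \]
This is real and rapidly decreasing, since $\Psi$ is even, smooth and compactly supported. By Poisson summation,
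\[ \Phi(\xi):=\sum_\ell\nu_0(\ell)e(\xi\cdot x_\ell)=\sum_{u\in\Lambda^*}e(u\cdot v)\Psi(\xi+u). \]
Thus $\Phi(\xi)=\Psi(\xi)$ if $|\xi|\leq R$, and $\Phi(\xi)=0$ if $\dist(\xi,\Lambda^*)\geq1$. Evaluating $\Phi$ and its Laplacian at the origin gives
\[ \sum_\ell\nu_0(\ell)=1,\qquad \sum_\ell\nu_0(\ell)|x_\ell|^2=-\frac{m\psi'(0)}{2\pi^2}\leq\kappa m. \]
Choose a rational $\mu$ with $\kappa m<\mu<\dist(v,\Lambda)^2$. Let $F$ be a positive integer multiple of $|B\ell-v|^2-\mu$ which has integer coefficients. Then $F$ is admissible and (1) holds.

For (2), rewrite $p(\ell)$ as $\sum_{j=1}^R b_je(\xi_j\cdot x_\ell)$. Adding a vector of $\Lambda^*$ to $\xi_j$ only multiplies the $j$th term by a constant. Form a graph on $\{1,\dots,R\}$ by joining $i$ and $j$ when $\dist(\xi_i-\xi_j,\Lambda^*)<1$. After translating the $\xi_j$ by vectors of $\Lambda^*$, we may assume that $|\xi_i-\xi_j|<1$ along each edge of a spanning forest.

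If $i,j$ are in the same component, then $|\xi_i-\xi_j|<R$ and so $\Phi(\xi_i-\xi_j)=\Psi(\xi_i-\xi_j)$. If they are in different components, then $\Phi(\xi_i-\xi_j)=0$. The matrix $(\Phi(\xi_i-\xi_j))$ is therefore block diagonal with positive semidefinite blocks, and
\[ \sum_\ell\nu_0(\ell)|p(\ell)|^2=\sum_{i,j}b_i\overline{b_j}\,\Phi(\xi_i-\xi_j)\geq0. \qedhere \]
\end{proof}

In our application the frequencies will be known only approximately, so we must allow small cubes in place of points.

\begin{prop} \label{few}
For each $r\geq1$ there exist $m$, an admissible $F$, a number $\rho>0$, and a function $\nu:\Z^m\rightarrow\R$ with $\sum_\ell|\nu(\ell)|(1+|\ell|)^2<\infty$, such that
\begin{enumerate}
\item $\sum_\ell\nu(\ell)F(\ell)<0$;
\item $\sum_\ell\nu(\ell)|p(\ell)|^2\geq0$ whenever $p\in\ell^2(\Z^m)$ and $\hat p$ vanishes outside a union of at most $r$ cubes of radius $2\rho$.
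\end{enumerate}
\end{prop}

\begin{proof}
Take $m,F,\nu_0$ from Lemma \ref{expsum} with $R=3r$. We first observe that $\sum_\ell\nu_0(\ell)|p^0(\ell)|^2\geq0$ for every function of the form
\begin{equation} \label{jet}
p^0(\ell)=\sum_{j=1}^r e(-\theta_j\cdot\ell)(a_j+b_j\cdot\ell),\qquad a_j\in\mathbb{C},\ b_j\in\mathbb{C}^m.
\end{equation}
Indeed, for real $b$ the quotient $(e(tb\cdot\ell)-1)/(2\pi it)$ tends to $b\cdot\ell$ as $t\rightarrow0$, and is bounded by $|b||\ell|$. Apply this to the real and imaginary parts of each $b_j$. It exhibits $p^0$ as a limit of sums of $3r$ exponentials, and the claim follows by dominated convergence.

Now let $0<\rho<1/10$, and let $p$ be as in (2), with the cubes centered at $\theta_1,\dots,\theta_r$ (repetitions allowed). Below, $C$ and $C_1$ denote constants which do not depend on $\rho$, $p$ or the $\theta_j$. Put
\[ \omega(\ell)=\rho^m(1+\rho|\ell|)^{-m-3},\qquad S=\sum_\ell\omega(\ell)|p(\ell)|^2, \]
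and note that $\sum_\ell\omega(\ell)\leq C$.

Fix a smooth $\chi:\R^m\rightarrow[0,1]$ which equals $1$ on $[-2,2]^m$ and is supported in $[-3,3]^m$. Let $\chi_j$ be the periodization of $\chi((\theta-\theta_j)/\rho)$, and let $\zeta_j=\chi_j\prod_{i<j}(1-\chi_i)$. The $\zeta_j$ sum to $1$ on the given cubes. Define $Z_j(s)=\zeta_j(\theta_j+\rho s)$ for $s\in[-3,3]^m$, and $Z_j(s)=0$ elsewhere. The derivatives of $Z_j$ of any fixed order are bounded independently of $\rho$ and the centers. So the function $k_j(y)=\int Z_j(s)e(s\cdot y)\,ds$ and its first two derivatives are at most $C(1+|y|)^{-m-3}$ in absolute value.

Fourier inversion gives $p(\ell)=\sum_je(-\theta_j\cdot\ell)p_j(\ell)$, where for $x\in\R^m$
\[ p_j(x)=\rho^m\sum_{\ell'}p(\ell')e(\theta_j\cdot\ell')\,k_j(\rho(\ell'-x)). \]
We have $1+\rho|\ell'|\leq(1+\rho|\ell'-x|)(1+|x|)$. By this and Cauchy--Schwarz, each second derivative of $p_j$ at $x$ is at most
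\[ C\rho^2(1+|x|)^{m+3}\sum_{\ell'}\omega(\ell')|p(\ell')|\leq C\rho^2(1+|x|)^{m+3}S^{1/2} \]
in absolute value. Replace each $p_j$ by its Taylor polynomial of degree one at the origin. This produces a function $p^0$ of the form \eqref{jet} with
\[ |p(\ell)-p^0(\ell)|\leq C\rho^2(1+|\ell|)^{m+5}S^{1/2}. \]
Moreover
\[ \big||p|^2-|p^0|^2\big|\leq 2|p||p-p^0|+|p-p^0|^2\leq\rho|p|^2+\frac{2}{\rho}|p-p^0|^2. \]
Since $\nu_0$ decreases rapidly, it follows that
\[ \sum_\ell\nu_0(\ell)|p(\ell)|^2\geq-\rho\sum_\ell|\nu_0(\ell)||p(\ell)|^2-C_1\rho^3S. \]
Thus (2) holds for $\nu=\nu_0+\rho|\nu_0|+C_1\rho^3\omega$, and this function has the stated summability.

Finally $F(\ell)\leq C\rho^{-2}(1+\rho|\ell|)^2$, so $\sum_\ell\rho^3\omega(\ell)F(\ell)\leq C\rho$. Hence $\sum\nu F\leq\sum\nu_0F+C\rho$, which is negative if $\rho$ is small enough.
\end{proof}

\section{Quadratic functions} \label{quad}

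Subsection \ref{state} contains the main theorem and compares it with the case of the cube. Its two parts are proved in Subsections \ref{upper} and \ref{lower}.

\subsection{Statement and discussion of the main result} \label{state}

\begin{theorem} \label{main}
Fix $0<\epsilon<1$. There are constants $c,C>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item If $k\geq n-(2-\epsilon)\sqrt n$, then $\Sigma_k$ contains every integer valued $f\in V_2$ with $0\leq f\leq e^{cn}$.
\item There is a quadratic polynomial $f$ in the $x_{ij}$, with integer coefficients of absolute value at most $C$, such that $f\geq1$ on $S_n$ but $f\notin\Sigma_k$ for all $k\leq(1-\epsilon)n$.
\end{enumerate}
In particular $s(n)=(1-o(1))n$.
\end{theorem}

Applied to $f-\min f$, part 1 says that level $n-(2-\epsilon)\sqrt n$ solves exactly every quadratic assignment problem whose coefficients are integers of size $e^{o(n)}$. In part 2 the level $k$ bound is at most $0$ while the minimum is at least $1$, so rounding the bound up to an integer does not help.

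The theorem should be set beside the corresponding result for the cube.

\begin{theorem} \label{cube} {\rm (\cite{Lau}, \cite{FSP}, \cite{STKI})}
Every nonnegative polynomial of degree $d\geq1$ on $\{-1,1\}^n$ is a sum of squares of polynomials of degree at most $\lceil(n+d-1)/2\rceil$. For odd $n$, the function $(x_1+\cdots+x_n)^2-1$ requires degree $(n+1)/2$.
\end{theorem}

The thresholds $n/2$ and $n-o(n)$ look different, but they have a common description. In each case the hierarchy becomes exact, to first order, at the degree where polynomials come to fill almost all of the space of functions. On the cube this degree is determined by the binomial distribution, and on $S_n$ by Plancherel measure. The hard instance in Theorem \ref{cube}, which is closely related to Grigoriev's knapsack example \cite{Gr}, uses a hole in a one-dimensional lattice. Ours use a hole in a lattice whose dimension grows as $\epsilon$ decreases.

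{\bf Remark:} We do not determine the second order term of $s(n)$. The proof of part 2 gives no useful rate for the $o(n)$, and part 1 does not cover arbitrary real coefficients. Also, the instances in part 2 are not claimed to have the special form $c_{iji'j'}=a_{ii'}b_{jj'}$.

\subsection{Upper bound on the degree} \label{upper}

The following lemma is an application of the polynomial kernel method of \cite{FF} and \cite{SL}, with the square of the reproducing kernel of $V_k$ as the kernel.

\begin{lemma} \label{kernel}
Let $R\geq1$ and suppose that $1-\pi_n(k)\leq\frac{1}{2(R+1)}$.
\begin{enumerate}
\item Every function $h:S_n\rightarrow[1,R]$ lies in $\Sigma_k$.
\item Every integer valued $f\in V_d$ with $0\leq f\leq R$ lies in $\Sigma_{k+d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $V_k$ and let $\alpha=\pi_n(k)$. By Lemma \ref{diag}, $\sum_\tau\Pi(\sigma,\tau)^2=\Pi(\sigma,\sigma)=\alpha$. So $Q(\sigma,\tau)=\Pi(\sigma,\tau)^2/\alpha$ is a stochastic matrix with diagonal entries $\alpha$. As an operator for the maximum norm, $I-Q$ has norm $2(1-\alpha)\leq1/(R+1)$. The Neumann series shows that $Q$ is invertible and that $Q^{-1}-I$ has norm at most $1/R$.

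Hence $a=Q^{-1}h$ satisfies $a\geq h-1\geq0$. Now
\[ h=\sum_\tau\frac{a(\tau)}{\alpha}\,\Pi(\cdot,\tau)^2, \]
and each $\Pi(\cdot,\tau)$ lies in $V_k$. This proves (1).

For (2), let $h=R/f$ where $f\neq0$, and $h=1$ where $f=0$. Then $1\leq h\leq R$ and $f=f^2h/R$, so (1) applies.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
For large $n$ we have $n-(k-2)\leq(2-\epsilon/2)\sqrt n$. By Lemma \ref{tails}, $1-\pi_n(k-2)\leq e^{-2cn}$ for some $c>0$ depending only on $\epsilon$. Apply part 2 of Lemma \ref{kernel} with $R=e^{cn}$, with $d=2$, and with $k-2$ in place of $k$.
\end{proof}

\subsection{Lower bound on the degree} \label{lower}

We will restrict a supposed certificate to a Young subgroup $S_b\times\cdots\times S_b$, with $b$ fixed. A monomial of degree at most $(1-\epsilon)n$ must have degree well below $b$ on a positive proportion of the factors. By Lemmas \ref{diag} and \ref{tails}, functions of such degree form a tiny part of all functions on $S_b$. The next proposition shows that these two facts suffice. It is stated in a generality which will be useful in Section \ref{tours}.

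Let $Y$ be a family of at least two distinct subsets of a finite set $J$. Let $\Pi$ be an orthogonal projection on the complex space $\ell^2(Y)$ whose diagonal entries are at most $\alpha$, and let $\alpha<\beta\leq1$. On $\ell^2(Y^N)=\ell^2(Y)^{\otimes N}$, write $\Pi_c$ for $\Pi$ acting on the $c$th factor. Let $U_N$ be the sum of the eigenspaces of $\Pi_1+\cdots+\Pi_N$ with eigenvalue at least $\beta N$.

\begin{prop} \label{product}
There exist integers $m,W,N_0$ and an admissible $F$ with the following property. For every large multiple $N$ of $N_0$ there are vectors $w^c_j\in\{-W,\dots,W\}^m$, for $1\leq c\leq N$ and $j\in J$, such that if
\[ L(y_1,\dots,y_N)=\sum_{c=1}^N\sum_{j\in y_c}w^c_j, \]
then the function $F(L)$ on $Y^N$ is not a finite sum $\sum_s|g_s|^2$ with all $g_s\in U_N$.
\end{prop}

We begin by choosing the parameters. Put $\delta=(\beta-\alpha)/3$ and $\gamma=(\alpha+\beta)/2$, so that
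\[ \alpha+\delta<\gamma<\beta-\delta. \]
Fix an integer $r\geq2|Y|/\delta^2$. Take $m,F,\rho,\nu$ from Proposition \ref{few}, and fix an integer $W\geq r/\rho$. Let $\mathcal W$ be the set of all maps $w:J\rightarrow\{-W,\dots,W\}^m$, and let $N_0=|\mathcal W|$. When $N_0$ divides $N$, let $w^1,\dots,w^N$ be a list containing each element of $\mathcal W$ equally often. This defines $L$.

For $w\in\mathcal W$ and $y\in Y$ write $w(y)=\sum_{j\in y}w_j$. For $\theta\in\T^m$, let $D_w(\theta)$ be multiplication by $e(\theta\cdot w(y))$ on $\ell^2(Y)$, and put
\[ P_w(\theta)=D_w(\theta)\,\Pi\,D_w(\theta)^*. \]
Call a subset of $\T^m$ \emph{separated} if any two of its points are at distance at least $\rho$. The first lemma says that projections belonging to separated frequencies overlap little.

\begin{lemma} \label{overlap}
If $A\subset\T^m$ is a separated set of $r$ points, then
\[ \frac{1}{|\mathcal W|}\sum_{w\in\mathcal W}\Big\|\sum_{a\in A}P_w(a)\Big\|\leq r(\alpha+\delta). \]
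\end{lemma}

\begin{proof}
Regard $w$ as uniformly distributed on $\mathcal W$. The diagonal part of $\sum_aP_w(a)$ has norm at most $r\alpha$. Its off-diagonal part $X_w$ has entries
\[ X_w(y,y')=\Pi(y,y')\sum_{a\in A}e\big(a\cdot(w(y)-w(y'))\big),\qquad y\neq y'. \]
Let $a\neq a'$ be in $A$. Some coordinate $t$ of $a-a'$ is at distance at least $\rho$ from $\Z$, and some $j\in J$ lies in exactly one of $y,y'$. Averaging first over the corresponding coordinate of $w_j$ gives
\[ \big|\ee\,e\big((a-a')\cdot(w(y)-w(y'))\big)\big|\leq\frac{1}{(2W+1)|\sin\pi t|}\leq\frac{1}{2(2W+1)\rho}\leq\frac1r. \]
Hence $\ee|X_w(y,y')|^2\leq2r|\Pi(y,y')|^2$. The operator norm is at most the Hilbert--Schmidt norm, so
\[ \ee\|X_w\|^2\leq2r\operatorname{tr}\Pi\leq2r|Y|\leq r^2\delta^2. \]
Therefore $\ee\|X_w\|\leq r\delta$.
\end{proof}

Next we construct a resolution of the identity on $\ell^2(Y^N)$. In the language of quantum information it is a measurement performed on each factor separately. Conditioning on such measurements is a known tool in the analysis of semidefinite hierarchies (see for instance \cite{BH}), but no results from that literature are needed here.

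By uniform continuity there is a finite set $\mathcal N\subset\T^m$ such that each $\theta\in\T^m$ has a point $a(\theta)\in\mathcal N$ within distance $\rho$ with
\[ \|P_w(\theta)-P_w(a(\theta))\|\leq\delta\qquad\text{for all }w\in\mathcal W. \]
Let $K=|\mathcal N|$, which does not depend on $N$. Abbreviate $P_{w^c}$ to $P_c$. With $*$ an extra symbol, define positive semidefinite operators on $\ell^2(Y)$ by
\[ M_c(a)=\frac1KP_c(a)\quad(a\in\mathcal N),\qquad M_c(*)=I-\sum_{a\in\mathcal N}M_c(a). \]
For $z\in(\mathcal N\cup\{*\})^N$ put $M(z)=M_1(z_1)\otimes\cdots\otimes M_N(z_N)$. These operators are positive semidefinite and sum to the identity.

Let $n_a(z)$ be the number of $c$ with $z_c=a$. Say that $a\in\mathcal N$ is \emph{frequent} in $z$ if $n_a(z)>\gamma N/K$. Say that $z$ is \emph{good} if there is no separated set of $r$ frequent points. For good $z$, choose a maximal separated set of frequent points, and let $\Omega(z)$ be the union of the cubes of radius $2\rho$ centered at them. For other $z$ let $\Omega(z)$ be empty. Thus $\Omega(z)$ is always a union of fewer than $r$ cubes of radius $2\rho$. By maximality, $\theta\in\Omega(z)$ whenever $z$ is good and $a(\theta)$ is frequent in $z$.

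Let $D(\theta)=\bigotimes_cD_{w^c}(\theta)$, which is multiplication by $e(\theta\cdot L)$. The second lemma says that from $D(\theta)g$ the measurement produces a short list which almost surely locates $\theta$.

\begin{lemma} \label{detect}
There is a $c_0>0$ such that for all large multiples $N$ of $N_0$, all $\theta\in\T^m$ and all $g\in U_N$,
\[ \sum_{z:\ \theta\notin\Omega(z)}\|M(z)^{1/2}D(\theta)g\|^2\leq e^{-c_0N}\|g\|^2. \]
\end{lemma}

\begin{proof}
Assume $\|g\|=1$, and let $z$ be random with $\pp(z)=\|M(z)^{1/2}D(\theta)g\|^2$. It is enough to show that $a=a(\theta)$ is frequent and that $z$ is good, each with exponentially small probability of failure. Fix $0<t<1$ so small that
\[ -\gamma\log(1-t)<t(\beta-\delta),\qquad \gamma\log(1+t)>t(\alpha+\delta). \]

We have
\[ \sum_z(1-t)^{n_a(z)}M(z)=\bigotimes_c\Big(I-\frac tKP_c(a)\Big). \]
In the positive semidefinite order,
\[ 0\leq I-\frac tKP_c(a)\leq I+\frac tK\big(\delta I-P_c(\theta)\big)\leq\exp\Big(\frac tK\big(\delta I-P_c(\theta)\big)\Big). \]
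Inequalities between positive semidefinite operators may be tensored. So the tensor product above is at most
\[ e^{t\delta N/K}\,D(\theta)\exp\Big(-\frac tK\sum_c\Pi_c\Big)D(\theta)^*. \]
Since $g\in U_N$, this gives $\ee(1-t)^{n_a(z)}\leq e^{-t(\beta-\delta)N/K}$. By Markov's inequality,
\[ \pp(a\text{ is not frequent})\leq\exp\Big(\frac NK\big[-\gamma\log(1-t)-t(\beta-\delta)\big]\Big). \]

Now let $A\subset\mathcal N$ be a separated set of $r$ points, and put $n_A=\sum_{a'\in A}n_{a'}$. Then
\[ \sum_z(1+t)^{n_A(z)}M(z)=\bigotimes_c\Big(I+\frac tK\sum_{a'\in A}P_c(a')\Big). \]
Each $w\in\mathcal W$ occurs equally often among the $w^c$. So by Lemma \ref{overlap} this operator has norm at most $e^{tr(\alpha+\delta)N/K}$. If all points of $A$ are frequent, then $n_A(z)>r\gamma N/K$. There are at most $K^r$ choices of $A$, so Markov's inequality gives
\[ \pp(z\text{ is not good})\leq K^r\exp\Big(\frac{rN}{K}\big[t(\alpha+\delta)-\gamma\log(1+t)\big]\Big). \]
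Both expressions in square brackets are negative constants.
\end{proof}

The third lemma is a weak local limit theorem.

\begin{lemma} \label{local}
Give $Y^N$ the uniform distribution, where $N$ runs over the multiples of $N_0$. For every $\ell\in\Z^m$ one has $\pp(L=\ell)\leq\pp(L=0)$, and $\pp(L=\ell)/\pp(L=0)\rightarrow1$ as $N\rightarrow\infty$. Moreover $\pp(L=0)\geq(2W|J|N+1)^{-m}$.
\end{lemma}

\begin{proof}
The characteristic function of $L$ is $\phi^{N/N_0}$, where
\[ \phi(\theta)=\prod_{w\in\mathcal W}\ \frac1{|Y|}\sum_{y\in Y}e(\theta\cdot w(y)). \]
The factors for $w$ and $-w$ are conjugate and the factor for $w=0$ is $1$, so $0\leq\phi\leq1$.

Choose $j\in J$ lying in some but not all members of $Y$. Let $w_j$ be the $i$th unit vector and let all other values of $w$ be zero. The factor for this $w$ is $1-u+ue(\theta_i)$ with $0<u<1$. It follows that $\phi(\theta)=1$ only for $\theta=0$. Hence the probability measures proportional to $\phi^{N/N_0}d\theta$ converge weakly to the point mass at $0$.

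The first two claims now follow from the formula
\[ \pp(L=\ell)=\int_{\T^m}\phi(\theta)^{N/N_0}e(-\theta\cdot\ell)\,d\theta. \]
The last holds because $L$ takes at most $(2W|J|N+1)^m$ values and $0$ is the most likely one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
Let $g\in U_N$. For each $z$ define a finitely supported function $p_z:\Z^m\rightarrow\ell^2(Y^N)$ by
\[ p_z(\ell)=M(z)^{1/2}\big(g\,1_{\{L=\ell\}}\big). \]
Then
\[ \sum_z\|p_z(\ell)\|^2=\sum_{y:\,L(y)=\ell}|g(y)|^2,\qquad \hat p_z(\theta)=M(z)^{1/2}D(\theta)g. \]
Let $q_z$ be the function whose Fourier transform is $1_{\Omega(z)}\hat p_z$. By Parseval's identity and Lemma \ref{detect},
\[ \sum_{z,\ell}\|q_z(\ell)\|^2\leq\sum_{z,\ell}\|p_z(\ell)\|^2=\|g\|^2,\qquad \sum_{z,\ell}\|p_z(\ell)-q_z(\ell)\|^2\leq e^{-c_0N}\|g\|^2. \]
Part 2 of Proposition \ref{few}, applied to each coordinate of each $q_z$, gives $\sum_{z,\ell}\nu(\ell)\|q_z(\ell)\|^2\geq0$. Therefore, by Cauchy--Schwarz,
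\begin{eqnarray*}
\sum_{y\in Y^N}\nu(L(y))|g(y)|^2 & = & \sum_{z,\ell}\nu(\ell)\|p_z(\ell)\|^2\\
& \geq & -\|\nu\|_\infty\sum_{z,\ell}\|p_z(\ell)-q_z(\ell)\|\big(\|p_z(\ell)\|+\|q_z(\ell)\|\big)\\
& \geq & -2\|\nu\|_\infty e^{-c_0N/2}\|g\|^2.
\end{eqnarray*}

Suppose that $F(L)=\sum_s|g_s|^2$ with all $g_s\in U_N$. Sum the last inequality over $s$ and divide by $|Y|^N$. Since $F(L)=O(N^2)$, we obtain
\begin{equation} \label{tiny}
\ee[\nu(L)F(L)]\geq-2\|\nu\|_\infty e^{-c_0N/2}\,\ee[F(L)]\geq-O(N^2e^{-c_0N/2}).
\end{equation}
On the other hand, Lemma \ref{local} and dominated convergence give
\[ \frac{\ee[\nu(L)F(L)]}{\pp(L=0)}\longrightarrow\sum_\ell\nu(\ell)F(\ell)<0. \]
So $\ee[\nu(L)F(L)]\leq-c_1N^{-m}$ for some $c_1>0$ and all large $N$. This contradicts \eqref{tiny} once $N$ is large.
\end{proof}

It remains to pass from the product to $S_n$.

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
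For an integer $b\geq2$ put $d=\lfloor(1-\epsilon/2)b\rfloor$. Then $b-d\geq\epsilon b/2$, so by Lemma \ref{tails} we can fix $b$ with $\pi_b(d)<\epsilon/3$. Let $J=\{1,\dots,b\}^2$, and let $Y=S_b$, each permutation being identified with its graph. Let $\Pi$ be the projection onto the functions of degree at most $d$ on $S_b$. By Lemma \ref{diag}, Proposition \ref{product} applies with $\alpha=\pi_b(d)$ and $\beta=\epsilon/3$. The resulting $m,W,N_0,F$ depend only on $\epsilon$.

Let $N$ be the largest multiple of $N_0$ with $Nb\leq n$. Identify $Y^N$ with the subgroup of $S_n$ which preserves each of the first $N$ intervals of length $b$ and fixes the remaining points. Extend $L$ to all of $S_n$ by
\[ L=\sum_{c=1}^N\ \sum_{(i,j)\in J}w^c_{(i,j)}\,x_{(c-1)b+i,\,(c-1)b+j}, \]
and put $f=F(L)$. This is a quadratic polynomial whose coefficients are integers bounded in terms of $\epsilon$. Since $L$ takes values in $\Z^m$, we have $f\geq1$ on $S_n$.

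Let $k\leq(1-\epsilon)n$. On $Y^N$, a monomial of degree at most $k$ is either zero or a product of monomials on the $N$ factors, with degrees $d_c$ satisfying $\sum_cd_c\leq k$. If $d_c>d$ then $d_c>(1-\epsilon/2)b$. So the number of such $c$ is at most
\[ \frac{(1-\epsilon)n}{(1-\epsilon/2)b}\leq\Big(1-\frac\epsilon2\Big)\frac nb\leq\Big(1-\frac\epsilon3\Big)N \]
for large $n$. Thus the monomial is fixed by at least $\beta N$ of the commuting projections $\Pi_c$, and hence lies in $U_N$.

Every element of $V_k$ therefore restricts to an element of $U_N$. If $f$ were in $\Sigma_k$, restriction to $Y^N$ would contradict Proposition \ref{product}.
\end{proof}

\section{Functions of arbitrary degree} \label{general}

The term $2\sqrt n$ in Theorem \ref{main} came from part 1 of Lemma \ref{kernel}, which makes no assumption on the degree of $h$. This section shows that in that generality the term is sharp. The level $n-2\sqrt n$ is also, to within $o(\sqrt n)$, the number of quantum queries needed to learn a permutation with bounded error \cite{CP}. Related thresholds at $n/2$ for Boolean functions appear in \cite{vD} and \cite{ABSW}, and the latter also rests on a norm bound for a random matrix.

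We need the following case of the matrix Chernoff bound.

\begin{lemma} \label{chernoff} {\rm (\cite{Tr}, Theorem 1.1)}
Let $X_i$ be independent random positive semidefinite $D\times D$ matrices of norm at most $\alpha$, and let $\mu=\|\sum_i\ee X_i\|$. Then
\[ \pp\Big(\Big\|\sum_iX_i\Big\|\geq2\mu\Big)\leq D\,(e/4)^{\mu/\alpha}. \]
\end{lemma}

\begin{theorem} \label{cutoff}
Fix $0<\epsilon<1$. There is a $c>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item If $k\geq n-(2-\epsilon)\sqrt n$, then every function $h:S_n\rightarrow[1,e^{cn}]$ lies in $\Sigma_k$.
\item If $0\leq k\leq n-(2+\epsilon)\sqrt n$, then some function $h:S_n\rightarrow\{1,6\}$ does not lie in $\Sigma_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from Lemma \ref{tails} and part 1 of Lemma \ref{kernel}.

For part 2, Lemma \ref{tails} gives $\alpha:=\pi_n(k)\leq e^{-c'\sqrt n}$ for some $c'>0$. Let $v_\sigma$ be the projection onto $V_k$ of the indicator function of $\sigma$. Then $\|v_\sigma\|^2=\alpha$ by Lemma \ref{diag}, and $\sum_\sigma v_\sigma v_\sigma^{T}$ is the identity on $V_k$.

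Choose $E\subset S_n$ by including each permutation independently with probability $1/8$. By Lemma \ref{chernoff}, the operator $\sum_{\sigma\in E}v_\sigma v_\sigma^T$ has norm at most $1/4$, except with probability at most $n!\,(e/4)^{1/(8\alpha)}=o(1)$. Also $|E|\geq n!/16$ with probability tending to $1$. Fix an $E$ with both properties.

Every $g\in V_k$ then satisfies $\sum_{\sigma\in E}g(\sigma)^2\leq\frac14\|g\|^2$. Hence every $h\in\Sigma_k$ satisfies
\[ \sum_{\sigma\in E}h(\sigma)\leq\frac13\sum_{\sigma\notin E}h(\sigma). \]
This fails for the function equal to $6$ on $E$ and to $1$ elsewhere, since $6/16>1/3$.
\end{proof}

\section{Extension to matchings and tours} \label{tours}

Consider the perfect matchings of the complete graph $K_{2n}$, or the Hamiltonian cycles of $K_n$. In both cases we measure degree in the indicator variables of the edges. Each matching or cycle has $n$ edges, so every function has degree at most $n$ and the hierarchy is exact at level $n$. Again almost all of these levels are needed.

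\begin{prop} \label{tsp}
Fix $0<\epsilon<1$ and let $n$ be large. On either of these two sets there is a quadratic polynomial $f\geq1$, with integer coefficients bounded in terms of $\epsilon$, which is not a sum of squares of polynomials of degree at most $(1-\epsilon)n$.
\end{prop}

\begin{proof}
For matchings, regard the variables in the polynomial $F(L)$ of Theorem \ref{main} as the edges of a copy of $K_{n,n}$ in $K_{2n}$. Then $F(L)\geq1$ on all perfect matchings, because $L$ is integer valued. A certificate would restrict to one on $S_n$.

For cycles, let $J$ be the edge set of $K_{b+1}$, and let $Y$ consist of the $(b-1)!$ Hamiltonian paths from one given vertex to another. Let $\Pi$ be the projection onto the functions of degree at most $d=\lfloor(1-\epsilon/2)b\rfloor$ on $Y$. Permutations of the interior vertices act transitively on $Y$ and commute with $\Pi$, so the diagonal of $\Pi$ is a constant $\alpha$.

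A set of $i$ edges of a path in $Y$, oriented along that path, is an injection from $i$ of the $b$ possible tails into the $b$ possible heads. Counting the monomials which are nonzero on $Y$ therefore gives
\[ \alpha\leq\frac1{(b-1)!}\sum_{i\leq d}\binom bi\frac{b!}{(b-i)!}\leq\frac{b\,2^b}{(b-d)!}. \]
Fix $b\geq3$ so large that this is less than $\epsilon/3$, and apply Proposition \ref{product} with $\beta=\epsilon/3$.

Let $N$ be the largest multiple of $N_0$ with $Nb+2\leq n$. Place $N$ copies of $K_{b+1}$ in $K_n$, the final vertex of each copy being the initial vertex of the next. Join the two free ends by a fixed path through all the remaining vertices. This identifies $Y^N$ with a set of Hamiltonian cycles. Extend $L$ to all Hamiltonian cycles by giving weight zero to the edges outside the copies, and put $f=F(L)$.

As in the proof of part 2 of Theorem \ref{main}, every monomial of degree at most $(1-\epsilon)n$ restricts to an element of $U_N$. Proposition \ref{product} now gives the result.
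\end{proof}

\end{document}
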